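\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathscr H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\pol}{\mathfrak p}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title[Noisy rotor walks in the plane]{Recurrence and Brownian scaling limit of noisy rotor walks in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Place an arrow at every vertex of $\Z^2$. A walker updates the arrow under it by one step of a doubly stochastic Markov chain on the four directions, and then follows it. We start this walk from its native environment, the uniform spanning tree oriented toward the walker. We prove that it converges to Brownian motion, with the covariance of simple random walk, whenever the chain is a strict contraction on mean zero functions. The walk need not be a martingale: the theorem covers the rotor walk with an arbitrarily small amount of noise. We also prove that these walks, and the $p$-rotor walk for every $p\in(0,1)$, are recurrent in the native environment. Finally, the horizontal-vertical walk with flip probability $q\in(0,1)$ turns every initial environment into the native one. This answers a question of Chan for these values of $q$.
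\end{abstract}

\maketitle

\section{Introduction}

In a \emph{random walk with local memory} on $\Z^2$, every vertex $x$ holds a \emph{rotor} $\rho(x)\in\D:=\{\pm(1,0),\pm(0,1)\}$. The rule of the walk is a doubly stochastic matrix $K$ indexed by $\D$, called the \emph{mechanism}. A walker that finds the rotor $r$ at its location replaces it by a rotor $e$ sampled from $K(r,\cdot)$, and then takes the step $e$. We write $X_t$ for the location and $\rho_t$ for the rotor configuration after $t$ steps, with $X_0=0$. There are three standard examples.
\begin{itemize}
\item In the \emph{horizontal-vertical walk}, the new rotor is perpendicular to the old one with probability $q$ and parallel to it otherwise. Its sign is uniform.
\item In the \emph{$p$-rotor walk}, the rotor makes a quarter turn, counterclockwise with probability $p$ and clockwise otherwise. For $p\in\{0,1\}$ this is the deterministic \emph{rotor walk} of \cite{PDDK}.
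\item In the \emph{noisy rotor walk} \cite[\S3]{HLSH}, the rotor is resampled uniformly with probability $\theta$, and otherwise makes a clockwise quarter turn.
\end{itemize}

The first walk is a martingale, and the known results about it depend on this. In the other two (unless $p=\frac12$ or $\theta=1$), the walker feels at every step a drift of order one that is created by its own past. Chan \cite[\S8.4]{Cha} explains why his proof of recurrence cannot absorb such a drift. We show that, in the stationary environment of the walk, a noisy drift of this kind leaves no trace at large scales.

\subsection{Main results}
Let $\mu$ be the law of the following rotor configuration. Orient the uniform spanning tree of $\Z^2$ toward the origin, and give the origin an independent uniform rotor. Chan, Greco, Levine and Li \cite{CGLL} showed that, for every mechanism, $\mu$ is stationary for the environment seen from the walker,
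\[\omega_t:=\rho_t(X_t+\cdot).\]
It is called the \emph{native environment}.

Let $J$ be the mechanism with all entries equal to $\frac14$. We call $K$ \emph{mixing} if the Euclidean operator norm $\kappa:=\|K-J\|$ is less than $1$. Every mechanism with positive entries is mixing. This includes the noisy rotor walk for all $\theta>0$, and the $p,r$-rotor walks of \cite{CGLL} for all $p$ and all $r<1$. Let $X^{(n)}$ be the linear interpolation of the path $t/n\mapsto X_t/\sqrt n$.

\begin{theorem}\label{thmIP}
Let $K$ be mixing and let $\rho_0$ have law $\mu$. Let $\mathcal B$ be planar Brownian motion with covariance $\frac t2I$ at time $t$. Then, for every bounded continuous function $F$ on $C([0,\infty),\R^2)$,
\[\E\big[F(X^{(n)})\mid\rho_0\big]\longrightarrow\E F(\mathcal B)\qquad\text{in probability.}\]
\end{theorem}

The limit is that of simple random walk, whatever the mechanism. This is false on $\Z$, where the variance in the native environment depends on the mechanism \cite{HLSH}. It is also false without noise: the rotor walk started from $\mu$ is transient and has linear range \cite[Theorem~1.2]{FLP}.

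The $p$-rotor mechanism is periodic, so it is not mixing. Our recurrence theorem includes it nevertheless.

\begin{theorem}\label{thmrec}
Let $K$ be mixing, or let $K$ be the $p$-rotor mechanism with $p\in(0,1)$. If $\rho_0$ has law $\mu$, then almost surely every vertex is visited infinitely often.
\end{theorem}

Thus the $p$-rotor walk in its native environment is recurrent exactly when $0<p<1$. The last result shows that, for martingale walks, the native environment attracts all others.

\begin{theorem}\label{thmconv}
Suppose that $K$ has positive entries and that $\sum_eK(r,e)\,e=0$ for all $r$. Then, for every initial configuration $\rho_0$, the law of $\omega_t$ converges weakly to $\mu$ as $t\to\infty$.
\end{theorem}

For the horizontal-vertical walk this solves \cite[Problem~8.2]{Cha} for all $q\in(0,1)$. We do not treat the endpoint $q=1$ of that problem. Nor do we prove \cite[Conjecture~8.4]{Cha}, which is Theorem~\ref{thmrec} for the $p$-rotor walk with independent initial rotors in place of $\mu$.

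To prove Theorem~\ref{thmIP}, we expand the resolvent of the walk around that of the mechanism $J$. Under $J$ the walker is a simple random walk that overwrites the rotors. An energy identity makes this series converge geometrically, uniformly in the scale, so it is enough to show that each term vanishes in the limit. Each term is the response of simple random walk to a source that depends only on rotors near the walker. The response to one small block is small, because the walk is unlikely to hit that block.

The difficulty is to add up the blocks. Correlations of the oriented tree decay like the inverse square of the distance, which exactly cancels the gain. We identify the one variable that carries these correlations and show that the response is nearly orthogonal to it. The mean of the response is controlled by an explicit family of signed invariant measures. This is the reason the covariance does not depend on $K$.

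\subsection{Comparison with previous works}
The closest earlier result is the invariance principle of \cite{CGLL} for the native environment. It holds in every dimension and for almost every environment, but assumes that the walk is a martingale. Chan \cite{Cha} proved recurrence of the horizontal-vertical walk with independent uniform labels for $q>\frac13$, which includes the $p$-rotor walk with $p=\frac12$. To our knowledge, Theorem~\ref{thmIP} is the first Brownian limit for a planar walk of this class that is not a martingale, and Theorem~\ref{thmrec} is the first recurrence result for the $p$-rotor walk with $p\notin\{0,\frac12,1\}$.

We borrow several tools. The mechanism $J$ gives the chain of Aldous \cite{Ald} and Broder \cite{Bro}. The factorization of a step into an update and a measure-preserving move appears in \cite{KLS} for finite graphs. The use of resolvents goes back to \cite{KV}; see \cite{KT} for a nonreversible setting. Lemma~\ref{lemLZ} is a forward-backward martingale decomposition in the manner of \cite{LZ}, and our determinants are oriented relatives of those in \cite{BP}. The proof of Theorem~\ref{thmrec} is a capacity estimate, as in \cite{GL}. The proof of Theorem~\ref{thmconv} combines the entropy method of \cite{Hol} with Foguel's proof of the zero-two law \cite{Fog}.

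\subsection{Related works}
Bou-Rabee and Peres \cite{BRP} recently proved that the deterministic rotor walk on $\Z^2$ with independent uniform rotors is recurrent and has range of order $t^{2/3}$. Qin \cite{Qin} proved recurrence of a planar balanced excited walk, which is again a martingale. On $\Z$, walks with local memory are well understood without a martingale assumption \cite{HLSH,KP}, by methods specific to one dimension.

\subsection{Outline}
Section~\ref{secprelim} sets up the invariant measures and the energy identity. Section~\ref{secdiscs} estimates correlations of the oriented tree. Section~\ref{seclocal} bounds the response to a local source. Sections~\ref{secIP}, \ref{secrec} and~\ref{secconv} prove the three theorems, and the last two of these sections depend only on Section~\ref{secprelim}. Section~\ref{secend} lists open questions.

\section{Preliminaries}\label{secprelim}

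We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$. The constant is absolute in Sections~\ref{secdiscs} and~\ref{seclocal}, and may depend on $K$ elsewhere.

\subsection{Simple random walk}
Let $S$ be the transition operator of simple random walk, let $\Delta:=S-I$, and let $\nabla$ be the vector of forward differences. Let $D(b,r):=\{y\in\Z^2:|y-b|<r\}$. The potential kernel $a$ satisfies
\[\Delta a=\one_{\{0\}},\qquad a(x)=\tfrac2\pi\log|x|+\text{const}+O(|x|^{-2}).\]
We use the Harnack inequality and the interior gradient estimate for harmonic functions. We also use that the Poisson kernel of $D(b,r)$ is $O(1/r)$ on $D(b,r/2)$. See \cite[Chapters~4 and~6]{LL}.

For $\eps\in(0,\frac12)$ put $z:=1-\eps$, $L:=\eps^{-1/2}$ and $G:=(I-zS)^{-1}\one_{\{0\}}$. For a small absolute constant $c>0$, put
\[E(x):=e^{-c|x|/L},\qquad \Gamma(x):=\Big(1+\log_+\frac{L}{1+|x|}\Big)E(x).\]
Up to a bounded factor, $G$ is the Green function of a lazy walk killed at a rate comparable to $\eps$. Summing the Gaussian bounds for the lazy walk and its differences \cite{HSC} gives
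\begin{equation}\label{eqG}
\begin{gathered}
G\lesssim\Gamma,\qquad |\nabla^jG(x)|\lesssim(1+|x|)^{-j}E(x)\quad(j=1,2),\\
G(x)\gtrsim\log\frac L{1+|x|}\quad\text{if }1+|x|\le L/2.
\end{gathered}
\end{equation}

\subsection{Invariant measures}
Let $\mu_x$ be the translate of $\mu$ that is rooted at $x$. Let $m:=\sum_x\delta_x\otimes\mu_x$, an infinite measure on states $(x,\rho)$. Write $\rho^{x,e}$ for $\rho$ with the rotor at $x$ set to $e$. For a function $F$ of the state, define
\[UF(x,\rho):=F(x+\rho(x),\rho),\qquad KF(x,\rho):=\sum_eK(\rho(x),e)\,F(x,\rho^{x,e}).\]
The transition operator of $\eta_t:=(X_t,\rho_t)$ is $KU$.

For a finite set $B$ and $\sigma\in\D^B$, let $\partial_\sigma\varphi(w):=\varphi(w+\sigma(w))-\varphi(w)$ for $w\in B$. Define the matrix
\[A_\sigma(w,y):=\partial_\sigma[a(\cdot-y)](w)\qquad(w,y\in B).\]
Let $h$ be an affine function on $\Z^2$. For $x\in B$, let $\nu_h(x,\sigma)$ be $4^{-|B|}$ times the determinant of $A_\sigma$ with row $x$ replaced by $(h(y))_{y\in B}$.

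For $w\in B\setminus\{x\}$, summing row $w$ over the four values of $\sigma(w)$ gives $4\cdot\one_{\{w\}}$. So the definition is consistent as $B$ grows, and it defines $\nu_h(x,\cdot)$ on all cylinder sets, including those that do not involve the rotor at $x$.

\begin{lemma}\label{lemnu}
We have $\nu_1(x,\sigma)=\mu_x(\rho|_B=\sigma)$. For every affine $h$,
\[\int JF\,d\nu_h=\int UF\,d\nu_h=\int F\,d\nu_h\]
whenever $F$ depends on finitely many rotors and vanishes for all but finitely many $x$.
\end{lemma}

\begin{proof}
Take the Laplacian of a large box, with row and column $x$ removed. Replace each row $w\in B\setminus\{x\}$ by $\one_{\{w\}}-\one_{\{w+\sigma(w)\}}$. By the matrix-tree theorem, the determinant of the result counts the spanning trees oriented toward $x$ that agree with $\sigma$ on $B\setminus\{x\}$. The proportion of such trees is therefore
\[\det\big(\tfrac14[g(w,y)-g(w+\sigma(w),y)]\big)_{w,y\in B\setminus\{x\}},\]
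where $g$ is the Green function of the walk killed at $x$.

As the box grows, the tree converges to the uniform spanning tree of $\Z^2$, which is connected \cite{Pem}, and $g(w,y)\to a(w-x)+a(y-x)-a(w-y)$. So the entries tend to $\frac14[A_\sigma(w,y)-A_\sigma(w,x)]$. Subtracting column $x$ from the other columns in the definition of $\nu_1$ gives the same determinant, times a factor $\frac14$ for the rotor at $x$.

The weight $\nu_h(x,\sigma)$ does not depend on $\sigma(x)$, so $\nu_h$ is $J$-invariant. Expansion by cofactors gives
\[\sum_{x\in B}\nu_h(x,\sigma)A_\sigma(x,y)=4^{-|B|}\det(A_\sigma)\,h(y)\qquad(y\in B).\]
Apply $\Delta$ in the variable $y$, at a vertex $x'\in B$ whose neighbors lie in $B$. Since $\Delta h=0$, we get $\sum_{x:\,x+\sigma(x)=x'}\nu_h(x,\sigma)=\nu_h(x',\sigma)$. This is $U$-invariance.
\end{proof}

Taking $h=1$ shows that $m$ is invariant under $KU$. By translation invariance, this is the stationarity of $\mu$.

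\subsection{The energy identity}
We work in the real space $L^2(m)$, which contains $\ell^2(\Z^2)$ as the functions of the position alone. Here $U$ is an isometry and $J$ is an orthogonal projection. Put $\Pi:=I-J$ and $\HH:=\Pi L^2(m)$. The operator $K$ is the identity on the range of $J$, and it maps $\HH$ to itself with norm at most $\kappa$. Define
\[R:=(I-zJU)^{-1},\qquad\Theta:=z\,\Pi UR.\]
Under $JU$ the walker is a simple random walk, whose path is independent of the initial rotors.

\begin{lemma}\label{lemenergy}
For $g\in L^2(m)$ we have $\|\Theta g\|^2\le2\|g\|^2/\eps$. For $f\in\HH$,
\[\eps\|Rf\|^2+\|\Theta f\|^2\le\|f\|^2.\]
\end{lemma}

\begin{proof}
Let $u=Rg$, so that $u-g=zJUu$ and $\|u\|\le\|g\|/\eps$. Then $\|u-g\|^2=z^2\|u\|^2-\|\Theta g\|^2$, which rearranges to
\[(1-z^2)\|u\|^2+\|\Theta g\|^2=2\ip ug-\|g\|^2.\]
The first claim follows. If $g\in\HH$, then $u-g$ is orthogonal to $g$, so the right side equals $\|g\|^2$.
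\end{proof}

\subsection{A diffusive bound}
Let $r_t:=\rho_t(X_t)$ and $e_t:=X_{t+1}-X_t$ be the old and the new rotor at step $t$.

\begin{lemma}\label{lemLZ}
Let $\rho_0$ have law $\mu$, and let $g:\D\to\R$ lie in the range of $I-K^{\mathsf T}K$. Then
\[\E\max_{t\le n}\Big|\sum_{s<t}g(e_s)\Big|^4\le C_gn^2.\]
\end{lemma}

\begin{proof}
Write $g=(I-K^{\mathsf T}K)\gamma$, so that
\[g(e_s)=\big[\gamma(e_s)-K\gamma(r_s)\big]+\big[K\gamma(r_s)-K^{\mathsf T}K\gamma(e_s)\big].\]
The first terms are martingale differences. By stationarity, $r_s$ is uniform and independent of the other rotors of $\omega_s$. Hence, given $e_s$ and all $(r_t,e_t)$ with $t>s$, its law is $K(\cdot,e_s)$. So the second terms are martingale differences in reversed time. All terms are bounded, and Burkholder's inequality applies to both sums.
\end{proof}

If $K$ is mixing, the lemma applies to every mean zero $g$. For the $p$-rotor walk with $0<p<1$ it applies to the two coordinate functions, on which $K^{\mathsf T}K$ acts as multiplication by $(2p-1)^2$.

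\section{Rotors in distant discs}\label{secdiscs}

In this section $\ell$ is an integer larger than an absolute constant $\ell_0$, and $B=B_b:=D(b,3\ell)$. All estimates are uniform in $\ell$. Call $\sigma\in\D^B$ \emph{acyclic} if its rotors lead out of $B$ from every vertex.

\begin{lemma}\label{lemT}
If $\sigma$ is acyclic, then $A_\sigma$ is invertible. Put $T_\sigma\varphi:=A_\sigma^{-1}\partial_\sigma\varphi$. If $\varphi$ and $\psi$ are harmonic in $D(b,9\ell)$, then
\[|\ip\psi{T_\sigma\varphi}|\lesssim\|\psi\|_\infty\|\varphi\|_\infty,\]
where the suprema are over $D(b,9\ell)$.
\end{lemma}

\begin{proof}
Take $b=0$. Let $s$ be any function on $B$ with $A_\sigma s=\partial_\sigma\varphi$. Put $\xi:=a*s$, $Q:=\sum s$ and $\zeta:=\xi-Qa$. Let $\mathcal C_j$ be the outer boundary of $D(0,j\ell)$. The function $\zeta$ is harmonic outside $B$ and tends to $0$ at infinity. So its oscillation outside $D(0,4\ell)$ equals its oscillation $\varpi$ on $\mathcal C_4$.

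Consider the chain that follows $\sigma$ on $B$ and is a simple random walk elsewhere. It leaves $D(0,8\ell)$ almost surely, and $\varphi-\xi$ is harmonic for it in that disc. So each value of $\varphi-\xi$ on $\mathcal C_4$ is an average of its values on $\mathcal C_8$. The function $a$ is constant up to $O(1/\ell)$ on each circle, and the two constants differ by $\frac2\pi\log2$. Hence
\[|Q|\lesssim\varpi+\|\varphi\|_\infty.\]

Apply the Harnack inequality to paths that avoid $B$. It shows that the exit distributions from the points of $\mathcal C_4$ have a common part of mass $c_0>0$. So the oscillation of $\varphi-\xi$ on $\mathcal C_4$ is at most $1-c_0$ times its oscillation on $\mathcal C_8$. This gives
\[\varpi\le(1-c_0)\varpi+C\|\varphi\|_\infty+C|Q|/\ell.\]
For $\ell\ge\ell_0$ the two inequalities yield $|Q|+\varpi\lesssim\|\varphi\|_\infty$.

If $\varphi=0$, then $\xi$ vanishes outside $D(0,4\ell)$, hence also inside, and $s=\Delta\xi=0$. This proves invertibility.

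Now let $\chi$ be a smooth cutoff that equals $1$ on $D(0,5\ell)$ and $0$ outside $D(0,7\ell)$. For any $x_0\in\mathcal C_4$,
\[\ip\psi s=\ip{\chi\psi}{\Delta\xi}=\ip{\Delta(\chi\psi)}{\xi-\xi(x_0)}.\]
The function $\Delta(\chi\psi)$ is $O(\ell^{-2}\|\psi\|_\infty)$. It is supported in $D(0,8\ell)\setminus D(0,4\ell)$, where $|\xi-\xi(x_0)|\lesssim|Q|+\varpi$.
\end{proof}

Note that $T_\sigma$ annihilates constants. Put $h_0:=1$ and $h_i(y):=(y_i-b_i)/\ell$ for $i=1,2$, and define
\[\mu_\infty(\sigma):=4^{-|B|}\det A_\sigma,\qquad v_\sigma:=\big(\ip1{T_\sigma h_1},\ip1{T_\sigma h_2}\big),\qquad\alpha(x):=\frac\ell{|x-b|}.\]
By Lemma~\ref{lemT}, $|v_\sigma|\lesssim1$. If $\sigma$ has a cycle, the rows of $A_\sigma$ along it sum to zero. In that case $\mu_\infty(\sigma)=0$, and $\nu_h(x,\sigma)=0$ for $x\notin B$. From now on $\Lambda\ge100$ is a large absolute constant.

\begin{lemma}\label{lemone}
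Let $h\in\{h_0,h_1,h_2\}$. If $|x-b|\ge\Lambda\ell$ and $\sigma$ is acyclic, then
\begin{equation}\label{eqone}
\nu_h(x,\sigma)=\mu_\infty(\sigma)\big(h(x)-\ip h{T_\sigma a(\cdot-x)}\big)=\mu_\infty(\sigma)\big(h(x)+O(\alpha(x))\big).
\end{equation}
In particular $\mu_\infty$ is a probability measure, and $\frac12\mu_\infty\le\mu_x\le2\mu_\infty$ on $\D^B$ for such $x$. If $|x-b|\le3\Lambda\ell$, then $|\nu_h(x,\sigma)|\lesssim\mu_x(\sigma)$.
\end{lemma}

\begin{proof}
The first equality is the Schur complement formula. The second is Lemma~\ref{lemT} applied to $a(\cdot-x)-a(b-x)=O(\alpha(x))$. Taking $h=1$ gives the statements about $\mu_\infty$.

For large $C$, the signed measures $Cm\pm\nu_h$ on $\Z^2\times\D^B$ are nonnegative on the outer boundary of the disc $\{|x-b|\le3\Lambda\ell\}$, by \eqref{eqone}. They are invariant for the chain $JU$, which leaves this disc almost surely. So inside the disc they are the occupation measures generated by a nonnegative influx, and they are nonnegative there too.
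\end{proof}

For a function $F$ on $\D^B$, write $\|F\|_*$ for its norm in $L^2(\mu_\infty)$, and put $\pol(F):=\mu_\infty(Fv)\in\R^2$. The next lemma says that the slowly decaying part of the correlation between two discs passes through $\pol$.

\begin{lemma}\label{lemtwo}
Let $|x-b|\ge\Lambda\ell$ and $|x-b'|\ge\Lambda\ell$. Put
\[\alpha:=\frac\ell{|x-b|},\quad\alpha':=\frac\ell{|x-b'|},\quad\beta:=\frac\ell{\ell+|b-b'|},\quad\mathcal E:=\alpha\alpha'+\alpha\beta+\alpha'\beta+\beta^3.\]
Let $F$ and $F'$ be functions of the rotors in $B_b$ and $B_{b'}$, each of mean zero under its measure $\mu_\infty$. Then
\[|\mu_x(FF')|\lesssim\beta^2|\pol(F)|\,|\pol(F')|+\mathcal E\,\|F\|_*\|F'\|_*.\]
\end{lemma}

\begin{proof}
If $|b-b'|<\Lambda\ell$, use the Cauchy--Schwarz inequality and Lemma~\ref{lemone}. Otherwise, let $\sigma$ and $\sigma'$ be acyclic configurations on the two discs. The formula in the proof of Lemma~\ref{lemnu} gives
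\[\frac{\mu_x(\sigma,\sigma')}{\mu_\infty(\sigma)\mu_\infty(\sigma')}=\det(I+T\Xi),\qquad T:=T_\sigma\oplus T_{\sigma'}.\]
Here $\Xi(w,y)=-a(w-x)$ if $w$ and $y$ belong to the same disc, and $\Xi(w,y)=a(w-y)-a(w-x)$ otherwise.

Since $T$ annihilates constants on each disc, we may subtract from $\Xi(w,y)$ its value at the center of the disc of $w$. After this, on the concentric discs of radius $20\ell$ and their boundaries, the four blocks satisfy
\begin{align*}
\Xi_{11}&=O(\alpha),&\Xi_{12}(w,y)&=g\cdot(w-b)/\ell+O(\alpha+\beta^2),\\
\Xi_{22}&=O(\alpha'),&\Xi_{21}(w,y)&=-g\cdot(w-b')/\ell+O(\alpha'+\beta^2),
\end{align*}
where $g:=\frac{2\ell}\pi(b-b')/|b-b'|^2=O(\beta)$.

Each block is harmonic in each variable on these larger discs. So $\Xi=H\Xi^\partial H^{\mathsf T}$, where $H$ is the direct sum of their Poisson kernels and $\Xi^\partial$ is the matrix of boundary values. Thus
\[\det(I+T\Xi)=\det(I+M),\qquad M:=(H^{\mathsf T}TH)\,\Xi^\partial.\]
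The matrix $M$ has $O(\ell)$ rows. By Lemma~\ref{lemT}, the entries of $H^{\mathsf T}TH$ are $O(\ell^{-2})$.

Say that a matrix has \emph{size} $\theta$ if its entries are $O(\theta/\ell)$. Sizes multiply under products. A matrix $M'$ of small size $\theta$ has trace $O(\theta)$, and $\det(I+M')=1+\tr M'+O(\theta^2)$. The blocks $M_{11},M_{12},M_{21},M_{22}$ have sizes $\alpha,\alpha+\beta,\alpha'+\beta,\alpha'$. The Schur complement formula therefore gives
\[\det(I+M)=\det(I+M_{11})\det(I+M_{22})\big(1-\tr(M_{12}M_{21})+O(\mathcal E)\big).\]
The Poisson kernel reproduces affine functions, so
\[\tr(M_{12}M_{21})=-(g\cdot v_\sigma)(g\cdot v_{\sigma'})+O(\mathcal E).\]
The first determinant is $1+O(\alpha)$ and depends only on $\sigma$. The second is $1+O(\alpha')$ and depends only on $\sigma'$. Hence $\det(I+M)$ is the sum of a function of $\sigma$, a function of $\sigma'$, and $(g\cdot v_\sigma)(g\cdot v_{\sigma'})+O(\mathcal E)$. The first two terms integrate to zero against $FF'$.
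\end{proof}

\section{The response to a local source}\label{seclocal}

Call $f\in L^2(m)$ \emph{$\ell$-local} if $f(x,\rho)$ depends only on $x$ and the rotors within distance $\ell$ of $x$. The following improvement of Lemma~\ref{lemenergy} is the main estimate of the paper.

\begin{proposition}\label{proplocal}
There are absolute constants $C,\ell_0,N_0$ with the following property. If $\ell\ge\ell_0$ is an integer, $N:=L/\ell\ge N_0$, and $f\in\HH$ is $\ell$-local, then
\[\eps\|Rf\|^2\le\frac{C}{\sqrt{\log N}}\,\|f\|^2.\]
\end{proposition}

Put $\lambda:=\log N$. For $b\in\ell\Z^2$, let $f_b$ be the restriction of $f$ to positions in $b+[0,\ell)^2$, and let $u_b:=Rf_b$. The path of the chain $JU$ does not depend on the rotors. So $u_b(x,\rho)$ depends only on $x$ and $\sigma:=\rho|_{B_b}$.

\subsection{A single block}
In this subsection we take $b=0$, assume $\|f_b\|=1$, and drop the subscript. We set $f=0$ on pairs $(x,\sigma)$ of measure zero. Then $f$ is bounded, $Jf=0$ everywhere, and $|u|$ is at most a multiple of $G*\one_B$. For fixed $\sigma$, we have $u=zSu$ at every $x\notin B$.

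\begin{lemma}\label{lemhardy}
For $3\ell\le r\le\ell\sqrt N$, we have $\int_{|x|\le r}u^2\,dm\lesssim r^2\lambda$.
\end{lemma}

\begin{proof}
Let $\Omega:=D(0,r+2)$ and $W:=G*\one_\Omega$. Then $zSW=W-\one_\Omega$, and $W$ is comparable to $r^2\lambda$ on $\Omega$ by \eqref{eqG}. The function $u^2/W$ is integrable.

The decomposition $u=f+zJUu$ remains orthogonal with the weight $1/W$. By Cauchy--Schwarz, $(JUu)^2\le(SW)\,JU(u^2/W)$. Hence
\[\int\frac{u^2}W\,dm\le\int\frac{f^2}W\,dm+\int\Big(1-\frac{\one_\Omega}W\Big)U\Big(\frac{u^2}W\Big)dm.\]
Since $U$ preserves $m$, this says that $\int(\one_\Omega/W)\,U(u^2/W)\,dm\le\int f^2/W\,dm$. A step that ends in $\{|x|\le r\}$ starts in $\Omega$. So the integral in the lemma is at most $(\max_\Omega W)^2/\min_\Omega W$.
\end{proof}

We next expand $u$ far from the block. Let $\chi$ be a smooth function of the position that equals $0$ for $|x|\le2\Lambda\ell$ and $1$ for $|x|\ge3\Lambda\ell$. For each $\sigma$ put $s:=(I-zS)(\chi u)$, and define the functions of $\sigma$
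\[Q:=\sum_ys(y),\qquad Q':=\sum_yy\,s(y),\qquad M^2:=\ell^{-2}\sum_{\Lambda\ell\le|y|\le9\Lambda\ell}u(y,\sigma)^2.\]

\begin{lemma}\label{lemexp}
For $|x|\ge8\Lambda\ell$,
\begin{equation}\label{eqexp}
u(x,\cdot)=G(x)\,Q-\nabla G(x)\cdot Q'+O\big(\alpha(x)^2E(x)M\big).
\end{equation}
Moreover $|Q'|\lesssim\ell M$, $\|M\|_*\lesssim\lambda^{1/2}$, $\|Q\|_*\lesssim\lambda^{-1/2}$, and
\begin{equation}\label{eqfar}
\|u(x,\cdot)\|_*\lesssim\Gamma(x)\lambda^{-1/2}\qquad(|x|\ge8\Lambda\ell).
\end{equation}
\end{lemma}

\begin{proof}
Since $u=zSu$ on the support of $\chi$, we have
\[s(y)=\frac z4\sum_{e\in\D}\big(\chi(y)-\chi(y+e)\big)u(y+e).\]
Summation by parts gives, for every function $\varphi$,
\[|\ip\varphi s|\lesssim M\sup_{|y|\le4\Lambda\ell}\big(|\varphi(y)|+\ell|\nabla\varphi(y)|\big).\]
This bounds $Q'$. Since $\chi u=G*s$, it also gives \eqref{eqexp}: take $\varphi(y)=G(x-y)-G(x)+\nabla G(x)\cdot y$ and use \eqref{eqG}.

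The bound on $\|M\|_*$ follows from Lemmas~\ref{lemone} and~\ref{lemhardy}. On the annulus $8\Lambda\ell\le|x|\le9\Lambda\ell$ we have $G\gtrsim\lambda$ and $u=GQ+O(M)$. Averaging over this annulus gives $\lambda|Q|\lesssim M$.

Finally, $\|u(x,\cdot)\|_*\lesssim\Gamma\lambda^{-1/2}+\alpha E\lambda^{1/2}$. Considering $|x|\le\ell\sqrt N$ and $|x|>\ell\sqrt N$ separately shows that $\alpha E\lambda\lesssim\Gamma$, which gives \eqref{eqfar}.
\end{proof}

The signed invariant measures force the means of $Q$ and $Q'$ to be very small.

\begin{lemma}\label{lemmean}
We have $|\mu_\infty(Q)|+\ell^{-1}|\mu_\infty(Q')|\lesssim N^{-1}\lambda^{-1/2}$.
\end{lemma}

\begin{proof}
Let $h\in\{h_0,h_1,h_2\}$. Integrate $u-zJUu=f$ against $\nu_h$; the sums converge because $u$ decays exponentially. By Lemma~\ref{lemnu},
\[\eps\int u\,d\nu_h=\int f\,d\nu_h=\int Jf\,d\nu_h=0.\]
Split $u$ as $\chi u+(1-\chi)u$. Apply \eqref{eqone} to the first part, and the last claim of Lemma~\ref{lemone} to the second. Using Lemma~\ref{lemhardy} and \eqref{eqfar}, we get
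\begin{align*}
\Big|\sum_xh(x)\chi(x)\,\mu_\infty(u(x,\cdot))\Big|
&\lesssim\int_{|x|\le8\Lambda\ell}|u|\,dm+\sum_{|x|>8\Lambda\ell}\alpha(x)\|u(x,\cdot)\|_*\\
&\lesssim\ell^2\lambda^{1/2}+\ell L\lambda^{-1/2}\lesssim\ell L\lambda^{-1/2}.
\end{align*}
Since $(I-zS)h=\eps h$, the sum on the left equals $\eps^{-1}\mu_\infty(\ip hs)$. The three choices of $h$ give $Q$ and the coordinates of $Q'/\ell$.
\end{proof}

The bound $|\pol(Q)|\lesssim\|Q\|_*\lesssim\lambda^{-1/2}$ would give no gain in Proposition~\ref{proplocal}. The energy identity gives a better one.

\begin{lemma}\label{lempol}
We have $\mu_\infty(v)=0$ and $|\pol(Q)|\lesssim\lambda^{-3/4}$.
\end{lemma}

\begin{proof}
Let $r:=\ell\lambda^{1/4}$, which exceeds $8\Lambda\ell$ when $N_0$ is large. Fix $i\in\{1,2\}$. Let $\Phi(x):=(x_i/r)\,\chi_0(x/r)$, where $\chi_0$ is smooth, equals $1$ on the disc of radius $2$, and vanishes outside the disc of radius $3$. Then $\Delta\Phi$ is supported in the annulus $\mathcal A:=\{r\le|x|\le4r\}$. Both $\sum|\Delta\Phi|$ and $\|U\Phi-\Phi\|$ are $O(1)$.

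Since $a*\Delta\Phi=\Phi$ and $\sum\Delta\Phi=0$, the first equality in \eqref{eqone} gives
\begin{equation}\label{eqpol}
\sum_x\Delta\Phi(x)\,\mu_x(\sigma)=-\mu_\infty(\sigma)\ip1{T_\sigma\Phi}=-\lambda^{-1/4}\mu_\infty(\sigma)\,v_{\sigma,i}.
\end{equation}
Summing over $\sigma$ shows that $\mu_\infty(v)=0$.

Next, $JU\Phi=S\Phi$ is orthogonal to $f$. Therefore
\[z\ip\Phi u=\ip{U\Phi}{zUu}=\ip{S\Phi}{u-f}+\ip{\Pi U\Phi}{\Theta f}=\ip{S\Phi}u+O(1),\]
by Lemma~\ref{lemenergy}. Also $\eps|\ip\Phi u|\lesssim\eps r^2\lambda^{1/2}\lesssim1$, by Lemma~\ref{lemhardy}. Hence
\begin{equation}\label{eqtest}
\sum_x\Delta\Phi(x)\,\mu_x(u(x,\cdot))=O(1).
\end{equation}

On $\mathcal A$ we have $\alpha\lesssim\lambda^{-1/4}$, and $G=\gamma+O(1)$ for a constant $\gamma\gtrsim\lambda$. Write $u(x,\cdot)=\gamma Q+w(x,\cdot)$ there. Lemmas~\ref{lemexp} and~\ref{lemmean} give $\|w(x,\cdot)\|_*\lesssim\lambda^{1/4}$ and $\mu_\infty(w(x,\cdot))=O(1)$. By \eqref{eqone}, it follows that $\mu_x(w(x,\cdot))=O(1)$.

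So \eqref{eqtest} says that $\gamma\sum_x\Delta\Phi(x)\mu_x(Q)=O(1)$. By \eqref{eqpol}, this is $\gamma\lambda^{-1/4}\pol(Q)_i=O(1)$.
\end{proof}

We collect these bounds. For $|x|\ge\ell\lambda$, put $\bar u(x):=\mu_\infty(u(x,\cdot))$ and $F(x,\cdot):=u(x,\cdot)-\bar u(x)$. In this range $\alpha E\lambda^{5/4}\lesssim\Gamma$, again by treating $|x|\le\ell\sqrt N$ separately. So Lemmas~\ref{lemexp}--\ref{lempol} give
\begin{equation}\label{eqsummary}
\begin{gathered}
|\bar u(x)|\lesssim k(x):=\Gamma(x)N^{-1}\lambda^{-1/2}+\alpha(x)^2E(x)\lambda^{1/2},\\
\|F(x,\cdot)\|_*\lesssim\Gamma(x)\lambda^{-1/2},\qquad|\pol(F(x,\cdot))|\lesssim\Gamma(x)\lambda^{-3/4}.
\end{gathered}
\end{equation}

\subsection{Summing over the blocks}
\begin{proof}[Proof of Proposition~\ref{proplocal}]
We have $Rf=\sum_bu_b$ and $\sum_b\|f_b\|^2=\|f\|^2$. Split each $u_b$ into three parts: its restriction to $|x-b|<\ell\lambda$, and the two parts $\bar u_b$ and $F_b$ on $|x-b|\ge\ell\lambda$. The bounds \eqref{eqsummary} hold after translation by $b$ and multiplication by $\|f_b\|$. Sums over $x$ and $b$ involving $\bar u_b$ or $F_b$ are restricted to $|x-b|\ge\ell\lambda$.

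\emph{The near parts.} Each $x$ lies within distance $\ell\lambda$ of $O(\lambda^2)$ centers. By Lemma~\ref{lemhardy}, the sum of the near parts has squared norm $O(\ell^2\lambda^5\|f\|^2)$.

\emph{The means.} We have $\sum_xk(x)\lesssim\ell L\lambda^{-1/2}$ and $\sum_bk(x-b)\lesssim\ell^{-1}L\lambda^{-1/2}$. The Schur test gives $\|\sum_b\bar u_b\|^2\lesssim L^2\lambda^{-1}\|f\|^2$.

\emph{The centered parts.} By Lemma~\ref{lemtwo} and \eqref{eqsummary},
\[\Big\|\sum_bF_b\Big\|^2\lesssim\sum_{b,b'}\|f_b\|\|f_{b'}\|\sum_x\Gamma(x-b)\Gamma(x-b')\big(\beta^2\lambda^{-3/2}+\mathcal E\lambda^{-1}\big).\]
Comparison with integrals shows that, for some $c'>0$,
\begin{align*}
\sum_x\Gamma(x-b)\Gamma(x-b')&\lesssim L^2e^{-c'|b-b'|/L},\\
\sum_x\Gamma(x-b)\Gamma(x-b')(\alpha+\alpha')&\lesssim\ell L\,e^{-c'|b-b'|/L}.
\end{align*}
It also gives $\sum_x\Gamma(x-b)\alpha\lesssim\ell L$ and $\sum_{b'}\Gamma(x-b')\alpha'\lesssim N$. The sum $\sum_{b'}\beta^je^{-c'|b-b'|/L}$ is $O(N)$, $O(\lambda)$ and $O(1)$ for $j=1,2,3$ respectively. Hence, for each $b$,
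\[\sum_{b',x}\Gamma(x-b)\Gamma(x-b')\beta^2\lesssim L^2\lambda,\qquad\sum_{b',x}\Gamma(x-b)\Gamma(x-b')\,\mathcal E\lesssim L^2.\]
The Schur test gives $\|\sum_bF_b\|^2\lesssim L^2\lambda^{-1/2}\|f\|^2$.

Multiplying the three bounds by $\eps=L^{-2}$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thmIP}}\label{secIP}

In this section $K$ is mixing and $\eps\to0$. We first show that Proposition~\ref{proplocal} can be iterated.

\subsection{Propagation of locality}
Let $f=(f_\eps)$ be a bounded family in $\HH$. We call it \emph{short-range} if, for every $\theta>0$, the distance from $f_\eps$ to the $\theta L$-local elements of $\HH$ tends to zero.

\begin{lemma}\label{lemshort}
If $f$ is short-range, then $\sqrt\eps\,\|Rf\|\to0$, and both $Kf$ and $\Theta f$ are short-range.
\end{lemma}

\begin{proof}
For the first claim, apply Proposition~\ref{proplocal} to a $\theta L$-local approximation of $f$, and Lemma~\ref{lemenergy} to the remainder. Then let $\theta\to0$. The claim about $Kf$ holds because $K$ preserves locality.

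Fix $\theta,\delta\in(0,1)$, and put $s:=\theta L/4$ and $L':=\delta s$. Changing $f$ by $o(1)$, we may assume that it is $s$-local. Let $\eps',z',R',\Theta'$ correspond to $L'$, and put $u':=R'f$. Since $L'/L$ is fixed, the first claim gives $\sqrt{\eps'}\|u'\|\to0$.

The resolvent identity reads $Rf-u'=(\eps'-\eps)RJUu'$. So, by Lemma~\ref{lemenergy},
\[\|\Theta f-(z/z')\Theta'f\|\le\sqrt{2/\eps}\;\eps'\|u'\|\longrightarrow0.\]
It remains to approximate $\Theta'f$ by a local function.

Let $\chi$ be smooth and supported in $[-1,1]^2$, with $\sum_{j\in\Z^2}\chi(\cdot-j)^2=1$. Put $\chi_j(x):=\chi(x/s-j)$ and
\[g:=\sum_j\chi_j\,\Theta'(\chi_jf).\]
The value $\Theta'(\chi_jf)(x,\rho)$ depends only on $x$, on $\rho(x)$, and on the rotors within distance $s$ of the support of $\chi_j$. So $g$ is a $\theta L$-local element of $\HH$. By Cauchy--Schwarz,
\[\|\Theta'f-g\|^2\le\sum_j\|\chi_j\Theta'f-\Theta'(\chi_jf)\|^2.\]

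To bound the right side, put $d_j:=U\chi_j-\chi_j$. Then $(I-z'JU)(\chi_ju')=\chi_jf-g_j$, where
\[g_j:=z'J(d_jUu')=z'(\Delta\chi_j)\,JUu'+J(d_j\Theta'f).\]
Applying $\Theta'$ gives
\[\Theta'(\chi_jf)-\chi_j\Theta'f=z'\Pi(d_jUu')+\Theta'g_j.\]
We have $d_j=O(1/s)$ and $\Delta\chi_j=O(1/s^2)$, and the supports of these functions have bounded overlap. Also $\|u'\|\le L'\|f\|$ and $\|\Theta'f\|\le\|f\|$. Hence
\[\sum_j\|d_jUu'\|^2\lesssim\delta^2\|f\|^2,\qquad\sum_j\|\Theta'g_j\|^2\le2L'^2\sum_j\|g_j\|^2\lesssim\delta^2\|f\|^2.\]
Thus $\|\Theta'f-g\|\lesssim\delta\|f\|$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Convergence of resolvents}
Let $R^K:=(I-zKU)^{-1}$ be the resolvent of the walk.

\begin{proposition}\label{propres}
The norm of $\eps(R^K-R)$, as an operator from $\ell^2(\Z^2)$ to $L^2(m)$, tends to zero.
\end{proposition}

\begin{proof}
Let $\varphi=\varphi_\eps$ be any unit vectors in $\ell^2(\Z^2)$. Put $u:=R^K\varphi$ and $F:=z\Pi Uu$. Since $KU=JU+K\Pi U$, we have $u=R(\varphi+KF)$, and so $F=\Theta\varphi+\Theta KF$. On $\HH$ we have $\|\Theta K\|\le\kappa<1$. Therefore
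\[\eps(R^K-R)\varphi=\sum_{n\ge0}\sqrt\eps\,RK(\Theta K)^nf_0,\qquad f_0:=\sqrt\eps\,\Theta\varphi.\]
By Lemma~\ref{lemenergy}, $\|f_0\|\le\sqrt2$, and the $n$-th term has norm at most $\sqrt2\,\kappa^{n+1}$. Since $R\varphi$ depends only on the position, $f_0$ is $0$-local. By Lemma~\ref{lemshort} and induction, each term tends to zero. Dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmIP}]
For $k\in[-\pi,\pi]^2$, let $u_k:=\sum_tz^t\,\E[e^{ik\cdot X_t}\mid\rho_0]$. Let $g_k$ be the same sum for simple random walk. By translation invariance and Plancherel's theorem,
\[\|(R^K-R)\varphi\|^2=\int|\hat\varphi(k)|^2\;\E|u_k-g_k|^2\,\frac{dk}{4\pi^2}.\]
The last expectation is continuous in $k$. So Proposition~\ref{propres} says that $\sup_k\eps^2\,\E|u_k-g_k|^2\to0$.

Fix $\xi\in\R^2$ and put
\[c_n(s):=\E\big[e^{i\xi\cdot X_{\lfloor ns\rfloor}/\sqrt n}\mid\rho_0\big]-e^{-s|\xi|^2/4}.\]
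Taking $k=\xi/\sqrt n$ and $\eps=\vartheta/n$ gives $\int_0^\infty e^{-\vartheta s}c_n(s)\,ds\to0$ in $L^2(\mu)$, for every $\vartheta>0$. Since $|c_n|\le2$ and the exponentials span a dense subspace of $L^1(0,\infty)$, the same holds with any integrable weight.

By Lemma~\ref{lemLZ} and stationarity,
\begin{equation}\label{eqtight}
\E|X_{s+t}-X_s|^4\lesssim t^2.
\end{equation}
So the maps $s\mapsto c_n(s)\in L^2(\mu)$ are asymptotically equicontinuous. Hence $c_n(s)\to0$ in $L^2(\mu)$, locally uniformly in $s$.

Now consider the joint characteristic function, given $\rho_0$, of finitely many successive increments of $X^{(n)}$. Condition on the walk up to the start of the last increment. The environment seen from the walker at that time has law $\mu$. So the last factor may be replaced by its Gaussian limit, with an error $o(1)$ in $L^2$. By induction, the whole expression converges in $L^2(\mu)$ to its value for $\mathcal B$.

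Finally, run two walks from the same $\rho_0$, conditionally independently. The rescaled pair is tight by \eqref{eqtight}. Its finite-dimensional laws converge to those of two independent copies of $\mathcal B$. So the first two moments of $\E[F(X^{(n)})\mid\rho_0]$ converge to $\E F(\mathcal B)$ and its square.
\end{proof}

\section{Proof of Theorem~\ref{thmrec}}\label{secrec}

Let $K$ be as in Theorem~\ref{thmrec}. In both cases the coordinate functions lie in the range of $I-K^{\mathsf T}K$. Let $\iota(e):=1$ for horizontal $e$, and $\iota(e):=-1$ for vertical $e$.

\begin{lemma}\label{lemaxis}
If $\rho_0$ has law $\mu$, then $\E\,|\frac1n\sum_{t<n}\iota(e_t)|\to0$.
\end{lemma}

\begin{proof}
For mixing $K$ this is Lemma~\ref{lemLZ}. For the $p$-rotor walk, $\iota(e_t)=-\iota(r_t)$. So, for every box $V$ containing $X_0,\dots,X_n$,
\[2\sum_{t<n}\iota(e_t)=\sum_{x\in V}\iota(\rho_n(x))-\sum_{x\in V}\iota(\rho_0(x)).\]
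By Lemma~\ref{lemLZ}, a centered box of side $A\sqrt n$ will do, except on an event whose probability tends to zero as $A\to\infty$, uniformly in $n$.

Under $\mu$, the sum of $\iota(\rho(x))$ over a box equals the number of horizontal minus the number of vertical tree edges in it, up to a multiple of the perimeter. The uniform spanning tree is ergodic under translations \cite{BP} and invariant under quarter turns. So these sums are $o(n)$ in probability, uniformly over boxes within distance $2A\sqrt n$ of the origin. Apply this to $\omega_0$ and to $\omega_n$, both of which have law $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmrec}]
Let $w(x,\rho)$ be the probability that the walk from $(x,\rho)$ is at the origin at some time before it leaves $D(0,N)$. Put $c_N:=\ip w{(I-KU)w}$. The function $(I-KU)w$ vanishes at positions in $D(0,N)\setminus\{0\}$. So $c_N$ is the probability, under $\mu$, of not returning to the origin before leaving the disc. We show that $c_N\to0$.

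Write $\E_m$ for integration over walks started from $m$. Since $m$ is invariant,
\begin{equation}\label{eqdiss}
\E_m|w(\eta_1)-w(\eta_0)|^2=2c_N,\qquad\|Uw\|^2-\|KUw\|^2\le2c_N.
\end{equation}
The second bound follows by expanding $\|w-KUw\|^2\ge0$.

Let $h(x):=H(\log|x|/\log N)$, where $H$ is smooth, equals $1$ on $[-\infty,\frac13]$, and vanishes on $[\frac23,\infty)$. Then
\[c_N=\ip h{(I-KU)w}=\ip{Uh-h}{Uw}.\]
With $e=\rho(x)$, we have
\[(Uh-h)(x,\rho)=\tilde\nabla h(x)\cdot e+\Delta h(x)+\phi(x)\iota(e).\]
Here $\tilde\nabla$ is the central difference, and $4\phi$ is the horizontal minus the vertical second difference of $h$. Taylor's formula shows that, as $N\to\infty$,
\[\sum_x\big(|\tilde\nabla h|^2+|\Delta h|+\phi^2+|\nabla\phi|\big)\to0,\qquad\sum_x|\phi|\lesssim1.\]

The first term of $Uh-h$ has the form $(I-K^{\mathsf T}K)\Psi$ with $\|\Psi\|\lesssim\|\tilde\nabla h\|$. Apply Cauchy--Schwarz for the nonnegative operator $I-K^{\mathsf T}K$. By \eqref{eqdiss}, this term contributes $O(\|\tilde\nabla h\|\sqrt{c_N})=o(1)$ to $c_N$. The second term contributes $o(1)$ because $0\le w\le1$.

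By invariance of $m$, the third term contributes
\[\frac1n\sum_{t<n}\E_m\big[\phi(X_t)\,\iota(e_t)\,w(\eta_{t+1})\big],\]
for any fixed $n$. Replacing $w(\eta_{t+1})$ by $w(\eta_0)$ costs $O(n\|\phi\|)=o(1)$, by \eqref{eqdiss}. Replacing $\phi(X_t)$ by $\phi(X_0)$ costs $O(n\sum|\nabla\phi|)=o(1)$. Therefore
\[\limsup_{N\to\infty}c_N\lesssim\E\Big|\frac1n\sum_{t<n}\iota(e_t)\Big|,\]
and the right side tends to zero by Lemma~\ref{lemaxis}.

So the walk returns to the origin almost surely. By stationarity it returns to $X_t$ after time $t$, for every $t$. Hence it visits the origin infinitely often. Since $K$ is irreducible, a vertex that is visited infinitely often is left infinitely often in every direction. So every vertex is visited infinitely often.
\end{proof}

\section{Proof of Theorem~\ref{thmconv}}\label{secconv}

Let $P$ be the transition kernel of $(\omega_t)$ on the compact space $\D^{\Z^2}$. It is a Feller kernel. Let $P_0$ be the same kernel for the mechanism $J$. We also regard $J$ as the kernel that resamples the rotor at the origin. If $\pi J=\pi$, then $\pi P=\pi P_0$.

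For every $\omega$,
\begin{equation}\label{eqAB}
P_0^t(\omega,\cdot)\longrightarrow\mu\quad\text{weakly}.
\end{equation}
Indeed, drive two copies by the same simple random walk, one from $\omega$ and one from a sample of $\mu$. They agree at all vertices visited before time $t$. By time reversal and recurrence, $X_t+y$ is such a vertex with probability tending to one, for each $y$.

\begin{lemma}\label{lemunique}
Under the assumptions of Theorem~\ref{thmconv}, $\mu$ is the only $P$-invariant probability measure.
\end{lemma}

\begin{proof}
It suffices to consider an ergodic invariant measure $\pi$. Let $\rho_0$ have law $\pi$. By the ergodic theorem and the martingale invariance principle, $X^{(n)}$ converges in law to a Brownian motion, possibly degenerate. Its trace has zero area, so the expected number of vertices visited by time $n$ is $o(n)$. In other words, the probabilities $\gamma_t$ that $X_t$ is a new vertex have averages tending to zero.

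All entropies below are conditional on $\rho_0$. Given $\rho_0$, the state $\eta_n$ is determined by the visited set, the rotors on it, and the position. The visited set is connected and contains the origin, so there are at most $C^k$ possibilities when it has $k$ vertices. Hence $H(\eta_n)=o(n)$.

Let $Y_t$ consist of $X_t$ and the rotors of $\rho_t$ away from $X_t$. Then $\eta_t$ is equivalent to $(Y_t,r_t)$, and $(\eta_{t+1},e_t)$ is equivalent to $(Y_t,e_t)$. Therefore
\[H(\eta_{t+1})-H(\eta_t)=H(e_t\mid Y_t)-H(r_t\mid Y_t)-H(e_t\mid\eta_{t+1}).\]

Suppose that $X_{t+1}$ is not new. Last exits lead to the walker, so the rotors of $\rho_{t+1}$ lead from $X_{t+1}$ to $X_t$ and then back to $X_{t+1}$. In this case $e_t$ can be read off from $\eta_{t+1}$. So $H(e_t\mid\eta_{t+1})$ is at most the binary entropy of $\gamma_{t+1}$ plus $\gamma_{t+1}\log4$. By concavity, the sum of these terms over $t<n$ is $o(n)$.

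Write $K=\delta J+(1-\delta)K_1$, with $\delta>0$ and $K_1$ doubly stochastic. Concavity of entropy gives
\[H(e_t\mid Y_t)-H(r_t\mid Y_t)\ge\delta\big(\log4-H(r_t\mid Y_t)\big)\ge\delta(\log4-H_\pi),\]
where $H_\pi$ is the entropy under $\pi$ of the rotor at the origin given all the others. Summing over $t<n$ shows that $H_\pi=\log4$. So $\pi J=\pi$, and $\pi=\pi P=\pi P_0$. Now \eqref{eqAB} gives $\pi=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmconv}]
We first show that $P^t-P^{t+2}\to0$ in total variation, uniformly in the starting point. Let $Z$ be the deterministic kernel in which the walker steps right and then left. Then $Z^2=Z$, and $P^2\ge cZ$ for some $c\in(0,1)$. So $P^4\ge c^2Z$ and $P^4\ge c^2ZP^2$. Putting $A:=\frac12(I+P^2)$, we can write
\[P^4=c^2ZA+V,\qquad V\ge0.\]
Since $A$ commutes with $P$, induction gives $P^{4n}=\sum_jV_{n,j}A^j$, where $V_{n,j}\ge0$ has constant mass $\binom njc^{2j}(1-c^2)^{n-j}$. The binomial expansion shows that $A^j(I-P^2)\to0$ uniformly as $j\to\infty$. The claim follows.

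Let $\pi$ be a weak limit point of the laws of $\omega_t$. By the claim, $\pi P^2=\pi$. Lemma~\ref{lemunique} gives $\frac12(\pi+\pi P)=\mu$. So $\pi$ has a bounded density $g$ with respect to $\mu$, and $(P^*)^2g=g$ in $L^2(\mu)$.

Since $P^*$ is a contraction, it preserves the norms of both $g$ and $P^*g$. But $P^*$ is $K^{\mathsf T}$ followed by a contraction, and $K$ is mixing. So $g$ and $P^*g$ are both fixed by $J$. Therefore $\pi=\pi P^2=\pi P_0^2$, and \eqref{eqAB} gives $\pi=\mu$.
\end{proof}

\section{Concluding remarks}\label{secend}

\subsection{The $p$-rotor walk}
The $p$-rotor mechanism has the eigenvalue $-1$, with eigenfunction $\iota$. For this reason we have no geometric bound on the series in Proposition~\ref{propres}. Each term of that series still tends to zero, and Lemma~\ref{lemLZ} gives tightness. Theorem~\ref{thmIP} applies as soon as the rotor is left unchanged with any probability in $(0,1)$.

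\begin{conjecture}
The conclusion of Theorem~\ref{thmIP} holds for the $p$-rotor walk with $0<p<1$.
\end{conjecture}

\subsection{Independent initial rotors}
Lemmas~\ref{lemenergy} and~\ref{lemLZ} rely on stationarity. So our method does not give recurrence or a scaling limit for a non-martingale walk with independent initial rotors, as asked in \cite[Conjecture~8.4]{Cha} and \cite[Question~2]{HLSH}. The proof of Lemma~\ref{lemunique} uses the martingale property only to show that the range is sublinear. Thus, for every mechanism with positive entries, $\mu$ is the only stationary environment in which the range is sublinear. Proving that the range is sublinear for independent rotors would be a natural next step.

\subsection{Almost sure convergence}
The gain in Proposition~\ref{proplocal} is only logarithmic. It is too weak for a Borel--Cantelli argument, and we do not know whether the convergence in Theorem~\ref{thmIP} holds for almost every $\rho_0$.

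\end{document}
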